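# Surfactants in non-local phase transitions: the optimal class of kernels, exact saturation, and symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese and Heilmann computed the Γ-limit of a non-local phase transition energy with surfactant, for an even integrable kernel with finite first moment. We allow two arbitrary kernels and find the necessary and sufficient condition for Γ-convergence to a finite surface energy. The condition admits singular and fractional kernels. We then show that the surface tension is jointly convex and decreases strictly up to an explicit surfactant density, beyond which it is constant. Below that density the cell problem need not be one-dimensional, even for a smooth radial kernel.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz open set. Let $W:\mathbb R\to[0,\infty)$ be continuous, vanish exactly at $\pm1$, and grow at least linearly at infinity. Let $J,K:\mathbb R^N\to[0,\infty)$ be Borel functions, with $J$ not a.e. zero. For $u:D\to\mathbb R$ and $x\in D$ put

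$$I^D_\varepsilon u(x)=\int_{\{x+\varepsilon h\in D\}}J(h)\,|u(x+\varepsilon h)-u(x)|^2\,dh,$$

$$G^D_\varepsilon u(x)=\int_{\{x+\varepsilon h\in D\}}K(h)\,|u(x+\varepsilon h)-u(x)|\,dh .$$

We omit $D$ when $D=\mathbb R^N$, and $\varepsilon$ when $\varepsilon=1$. Let $\mathcal M(\Omega)$ be the set of finite positive measures on $\Omega$. On $L^1(\Omega)\times\mathcal M(\Omega)$ define

$$F_\varepsilon(u,\mu)=\frac1\varepsilon\int_\Omega\Big[W(u)+I^\Omega_\varepsilon u+\big(G^\Omega_\varepsilon u-\varepsilon\rho\big)^2\Big]dx\qquad\text{if }\mu=\rho\,dx,$$

and $F_\varepsilon=+\infty$ otherwise. For $K=J$ this is the functional of [CH]. Γ-convergence is meant sequentially, for $L^1$ convergence of $u$ and weak\* convergence of $\mu$.

### The cell formula

For $\nu\in S^{N-1}$, a *$\nu$-profile* is a pair $u:\mathbb R^N\to[-1,1]$, $\rho:\mathbb R^N\to[0,\infty)$, periodic with respect to some $(N-1)$-cube $Y\subset\nu^\perp$, such that $u(x)\to\pm1$ uniformly as $x\cdot\nu\to\pm\infty$. Write $\langle f\rangle=|Y|^{-1}\int_{Y+\mathbb R\nu}f\,dx$ and

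$$\mathcal E(u,\rho)=\big\langle W(u)+Iu+(Gu-\rho)_+^2\big\rangle .$$

Taking infima over $\nu$-profiles, define

$$\hat\sigma(\nu,\gamma)=\inf\{\mathcal E(u,\rho):\langle\rho\rangle\le\gamma\},\qquad \sigma(\nu,\gamma)=\lim_{\gamma'\downarrow\gamma}\hat\sigma(\nu,\gamma'),$$

$$\sigma_{AB}(\nu)=\inf\,\langle W(u)+Iu\rangle .$$

Replacing $\rho$ by $\rho\wedge Gu$ shows that the positive part does not affect $\hat\sigma$. Thus $\hat\sigma$ is the cell formula of [CH], while $\sigma_{AB}$ is the surface tension of Alberti and Bellettini.

If $K\in L^1$, then $Gu\le2\|K\|_1$. Multiplying $\rho$ by $\gamma/\gamma'$ then gives $\hat\sigma(\nu,\gamma)\le\hat\sigma(\nu,\gamma')+4\|K\|_1(\gamma'-\gamma)$ for $\gamma'>\gamma$. Hence $\sigma=\hat\sigma$ in that case.

### Previous results

Cicalese and Heilmann [CH] proved that if $K=J$ is even and $\int(1+|h|)J<\infty$, then $F_\varepsilon$ Γ-converges to

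$$F(u,\mu)=\int_{S_u}\sigma\Big(\nu_u,\frac{d\mu}{d\mathcal H^{N-1}\llcorner S_u}\Big)\,d\mathcal H^{N-1}\qquad\text{for }u\in BV(\Omega;\{\pm1\}),$$

with $F=+\infty$ for other $u$. They showed that $\sigma$ is non-increasing in $\gamma$ and upper semicontinuous in $\nu$. The local model is treated in [FMS] and [AcB]. Fusco and Heilmann [FH] study a different functional, with the kernel $|h|^{-N-1}$, a logarithmic scaling and an $L^1$ coupling.

Without the surfactant term, Γ-convergence is due to Alberti and Bellettini [AB2], and for fractional kernels to Savin and Valdinoci [SV]. In that case [AB1] shows that one-dimensional profiles are optimal, and identifies $\int J\,(|h|\wedge|h|^2)<\infty$ as the condition for finite energy. Γ-convergence under this condition was asserted in [AB2]. Caldwell [Ca] proved it under the extra assumption $\int_{|h|>1}J\,|h|\log|h|<\infty$, and left open whether that assumption is needed.

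### New results

Put $j(t)=\int_{|h|>t}J$ and $k(t)=\int_{|h|>t}K$, and consider the condition

$$\int_{\mathbb R^N}J(h)\,(|h|\wedge|h|^2)\,dh+\int_0^1k(t)\,dt+\int_1^\infty k(t)^2\,dt<\infty. \tag{H}$$

**Theorem 1 (optimal class of kernels).** *The following are equivalent.*

1. *Condition (H) holds.*
2. *$F_\varepsilon$ Γ-converges to a functional that is finite on $BV(\Omega;\{\pm1\})\times\mathcal M(\Omega)$.*
3. *For some ball $B\Subset\Omega$, some $\mu\in\mathcal M(\Omega)$ and some sequence $\varepsilon\to0$, there are $(u_\varepsilon,\mu_\varepsilon)\to(2\cdot 1_B-1,\mu)$ with $F_\varepsilon(u_\varepsilon,\mu_\varepsilon)$ bounded.*

*When these hold, the Γ-limit is $F$.*

Three special cases are worth recording.

* For $K=J$, (H) says exactly that $\int|h|J<\infty$. So the theorem of [CH] holds without integrability or evenness, and the remaining hypothesis is necessary.
* For $K=0$, the theorem removes the logarithmic assumption of [Ca].
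* The kernels $J=|h|^{-N-2s}$ and $K=|h|^{-N-s}$ satisfy (H) exactly when $\frac12<s<1$. Both have infinite mass and infinite first moment.

The next two theorems are new also under the hypotheses of [CH]. Define

$$\gamma_*(\nu)=2\int_{\mathbb R^N}K(h)\,|h\cdot\nu|\,dh\in[0,\infty],$$

and, for $\lambda>0$ and $G\ge0$,

$$H_\lambda(G)=\min_{r\ge0}\big\{(G-r)_+^2+2\lambda r\big\}=(G\wedge\lambda)^2+2\lambda(G-\lambda)_+=2\int_0^\lambda(G-s)_+\,ds. \tag{1}$$

**Theorem 2 (the surface tension).** *Assume (H).*

**(a)** *The function $\sigma$ is continuous, and $\sigma=\hat\sigma$ for $\gamma>0$. Its positively one-homogeneous extension in $(\nu,\gamma)$ is convex, and*

$$\sigma(\nu,\gamma)=\sup_{\lambda>0}\Big\{\inf_u\big\langle W(u)+Iu+H_\lambda(Gu)\big\rangle-2\lambda\gamma\Big\}.$$

**(b)** *The function $\sigma(\nu,\cdot)$ is strictly decreasing on $[0,\gamma_*(\nu))$ and tends to $\sigma_{AB}(\nu)$ at infinity. Moreover,*

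$$\sigma(\nu,\gamma)=\sigma_{AB}(\nu)\iff\gamma\ge\gamma_*(\nu).$$

*In particular, the saturation density does not depend on $W$.*

**(c)** *If $K=|h|^{-N-s}$ with $\frac12<s<1$, then for all large $\gamma$*

$$c\,\gamma^{-\frac{2s-1}{1-s}}\le\sigma(\nu,\gamma)-\sigma_{AB}(\nu)\le C\,\gamma^{-\frac{2s-1}{1-s}} .$$

Define $\sigma^{1D}$ like $\hat\sigma$, but with $u$ depending only on $x\cdot\nu$. The proof of Theorem 2 gives $\sigma^{1D}=\sigma$ for $\gamma\ge\gamma_*$. Below saturation, the one-dimensionality theorem of [AB1] fails in general.

**Theorem 3 (symmetry breaking).** *Let $N=2$ and $\theta\in(0,1)$. There are a radial kernel $J=K\in C_c^\infty(\mathbb R^2)$ and $\Lambda>0$ such that, for $W(u)=\Lambda(1-u^2)^2$,*

$$\sigma(\nu,\gamma)<\sigma^{1D}(\nu,\gamma)\qquad\text{for all }\nu\in S^1\text{ and all }0\le\gamma\le\theta\gamma_*(\nu).$$

Multiplying this kernel by a smooth even probability density in the remaining variables gives examples in every dimension $N\ge3$, for $\nu\in\mathbb R^2\times\{0\}$.

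## 2. Basic estimates

We write $\Delta_hu=u(\cdot+h)-u$ and set $\operatorname{sgn}0=1$. The parameter $\varepsilon$ runs through a sequence tending to $0$. For $A\subset D$ let

$$E^D_\varepsilon(u,\rho;A)=\frac1\varepsilon\int_A\Big[W(u)+I^D_\varepsilon u+(G^D_\varepsilon u-\varepsilon\rho)_+^2\Big]dx .$$

This is non-decreasing in $A,D,J,K$ and non-increasing in $\rho$. It does not increase when $u$ is truncated at $\pm1$. Also $E_\varepsilon^\Omega(u,\rho;\Omega)\le F_\varepsilon(u,\rho\,dx)$.

Fix a bounded set $S$ of positive measure on which $J\ge c_S>0$. The first lemma does not need (H). Part (a) is essentially the compactness theorem of [AB2].

**Lemma 1.** (a) *If $E^\Omega_\varepsilon(u_\varepsilon,\rho_\varepsilon;\Omega)$ is bounded, a subsequence of $u_\varepsilon$ converges in $L^1$ to some $u\in BV(\Omega;\{\pm1\})$.*

(b) *Every profile satisfies $\langle|\Delta_h\operatorname{sgn}u|\rangle\le C(1+|h|)\langle W(u)+Iu\rangle$, with $C=C(W,S,c_S)$.*

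*Proof.* Let $\psi\ge0$ be measurable, even and subadditive on $\mathbb R^N$. For small $|h|$ we have $|S\cap(S-h)|\ge|S|/2$. Averaging $\psi(h)\le\psi(y+h)+\psi(y)$ over $y\in S\cap(S-h)$ gives $\psi(h)\le4|S|^{-1}\int_S\psi$. By subadditivity,

$$\psi(h)\le C(1+|h|)\int_S\psi\qquad\text{for all }h.$$

Since $W$ has a positive minimum on $[-\frac12,\frac12]$, we also have

$$|\operatorname{sgn}a-\operatorname{sgn}b|\le C\big(|a-b|^2+W(a)+W(b)\big).$$

Taking $\psi(h)=\langle|\Delta_h\operatorname{sgn}u|\rangle$ proves (b).

For (a), take $\chi_\varepsilon=1_\Omega\operatorname{sgn}u_\varepsilon$ and $\psi(h)=\varepsilon^{-1}\|\Delta_{\varepsilon h}\chi_\varepsilon\|_1$. The $C\varepsilon$-neighbourhood of $\partial\Omega$ has volume $O(\varepsilon)$, so $\int_S\psi$ is bounded. Hence $\|\Delta_y\chi_\varepsilon\|_1\le C(\varepsilon+|y|)$. By the Kolmogorov–Riesz theorem, a subsequence of $\chi_\varepsilon$ converges in $L^1$, and the same estimate puts the limit in $BV$. Finally, $|a-\operatorname{sgn}a|\le\eta+C_\eta W(a)$ for every $\eta>0$, so $u_\varepsilon-\chi_\varepsilon\to0$ in $L^1(\Omega)$. ∎

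We assume (H) from here to the end of Section 4. Then $j$ and $k^2$ are monotone and integrable at infinity, so $t\,(j(t)+k(t)^2)\to0$ as $t\to\infty$.

**Lemma 2 (locality).** *Let $u:D\to[-1,1]$ and $u':D'\to[-1,1]$, let $A\subset D\cap D'$ be bounded, and let $\delta>0$. Suppose that in the $\delta$-neighbourhood of $A$ the sets $D,D'$ coincide and $u=u'$. Then*

$$\big|E^D_\varepsilon(u,\rho;A)^{1/2}-E^{D'}_\varepsilon(u',\rho;A)^{1/2}\big|^2\le\frac{4|A|}{\varepsilon}\big(j(\delta/\varepsilon)+k(\delta/\varepsilon)^2\big)\longrightarrow0 .$$

*Proof.* The quantity $(\varepsilon E^D_\varepsilon)^{1/2}$ is the $L^2(A;\mathbb R^2)$ norm of $\big((W(u)+I^D_\varepsilon u)^{1/2},\,(G^D_\varepsilon u-\varepsilon\rho)_+\big)$. The two components change by at most $2j(\delta/\varepsilon)^{1/2}$ and $2k(\delta/\varepsilon)$. ∎

The next lemma is the main estimate. As in [SV], [DFL] and [Ca], we cut off across a layer of width $\varepsilon$ chosen by averaging. Here we average separately for each interaction vector $h$, and for each pair $(h,h')$ in the surfactant term. This produces exactly the quantities in (H).

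**Lemma 3 (gluing).** *Let $\emptyset\ne A'\Subset A$ be bounded open sets and let $B$ be a bounded Borel set. Let $u_\varepsilon:A\to[-1,1]$ and $v_\varepsilon:\mathbb R^N\to[-1,1]$ satisfy $u_\varepsilon-v_\varepsilon\to0$ in $L^1(A)$, and let $\rho_\varepsilon\ge0$ vanish outside $A$.*

*Then there are functions $0\le\varphi_\varepsilon\le1$, vanishing outside a fixed compact subset of $A$, such that $w_\varepsilon=\varphi_\varepsilon u_\varepsilon+(1-\varphi_\varepsilon)v_\varepsilon$ satisfies*

$$\limsup E_\varepsilon(w_\varepsilon,\rho_\varepsilon;B)\le\limsup E^A_\varepsilon(u_\varepsilon,\rho_\varepsilon;A)+\limsup E_\varepsilon(v_\varepsilon,0;B\setminus A').$$

*Proof.* We drop the subscript $\varepsilon$ on functions. Extend $u$ by $v$ outside $A$, and put $f=|u-v|$. Let $d=\operatorname{dist}(\cdot,A')$, choose $\delta>0$ with $\{d\le3\delta\}\subset A$, and put $A''=\{d\le2\delta\}$. By Lemma 2,

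$$\limsup E_\varepsilon(u,\rho;A'')\le\limsup E^A_\varepsilon(u,\rho;A).$$

For $t,\varepsilon\in(0,\delta)$ let $\varphi_t$ equal $1$ on $\{d\le t\}$, equal $0$ on $\{d\ge t+\varepsilon\}$, and be affine in $d$ in between. The function $a_t(x,h)=|\varphi_t(x+\varepsilon h)-\varphi_t(x)|$ satisfies

$$a_t\le|h|\wedge1,\qquad\int_0^\delta a_t\,dt\le|d(x+\varepsilon h)-d(x)|\le\varepsilon|h|. \tag{2}$$

Put $w_t=\varphi_tu+(1-\varphi_t)v$, and let $\omega$ be the modulus of continuity of $W$ on $[-1,1]$. Pointwise,

$$|\Delta_{\varepsilon h}w_t|\le\varphi_t|\Delta_{\varepsilon h}u|+(1-\varphi_t)|\Delta_{\varepsilon h}v|+a_t\,f(\cdot+\varepsilon h),$$

$$W(w_t)\le\varphi_tW(u)+(1-\varphi_t)W(v)+1_{\{t<d<t+\varepsilon\}}\,\omega(f).$$

Use $\rho\ge\varphi_t\rho$, convexity, and Young's inequality. For every $\eta>0$ we get

$$E_\varepsilon(w_t,\rho;B)\le(1+\eta)\big[E_\varepsilon(u,\rho;A'')+E_\varepsilon(v,0;B\setminus A')\big]+(1+\eta^{-1})R(t),$$

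where

$$R(t)=\frac1\varepsilon\int_{\mathbb R^N}\Big[1_{\{t<d<t+\varepsilon\}}\omega(f)+\int Ja_t^2f(x+\varepsilon h)^2dh+\Big(\int Ka_tf(x+\varepsilon h)\,dh\Big)^2\Big]dx .$$

By (2),

$$\frac1\varepsilon\int_0^\delta a_t(x,h)\,a_t(x,h')\,dt\le\min\big\{|h|(|h'|\wedge1),\ |h'|(|h|\wedge1)\big\}.$$

The right side equals $(|h|\wedge1)(|h'|\wedge1)+\big((|h|\wedge|h'|)-1\big)_+$. Its integral against $K(h)K(h')$ is $(\int_0^1k)^2+\int_1^\infty k^2$. For $h=h'$ it equals $|h|\wedge|h|^2$.

Expand the last square in $R(t)$ as a double integral, and use $\int f(x+\varepsilon h)f(x+\varepsilon h')\,dx\le\|f\|_2^2$. This gives

$$\int_0^\delta R(t)\,dt\le\int_A\omega(f)+\|f\|_2^2\Big[\int J\,(|h|\wedge|h|^2)+\Big(\int_0^1k\Big)^2+\int_1^\infty k^2\Big].$$

The right side tends to $0$, because $f\le2$ and $f\to0$ in $L^1(A)$. Choose $t_\varepsilon$ with $R(t_\varepsilon)\to0$. Then let $\varepsilon\to0$ and afterwards $\eta\to0$. ∎

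A *polyhedral set* is the interior of a finite union of compact convex $N$-dimensional polytopes.

**Lemma 4.** *Let $P$ be a polyhedral set or a half-space. Let $d_P$ be the signed distance from $\partial P$, positive in $P$, and let $b_\varepsilon$ be $d_P/\varepsilon$ truncated at $\pm1$. There is $C_0=C_0(W,J,K)$ such that, for every compact $A$,*

$$\limsup E_\varepsilon(b_\varepsilon,0;A)\le C_0\,\mathcal H^{N-1}(A\cap\partial P).$$

*Moreover $\hat\sigma\le C_0$.*

*Proof.* We have $|\Delta_{\varepsilon h}b_\varepsilon|\le|h|\wedge2$, and $\Delta_{\varepsilon h}b_\varepsilon(x)=0$ when $|h|\le|d_P(x)|/\varepsilon-1$. So the energy density is at most $\varepsilon^{-1}\Psi(|d_P|/\varepsilon)$, where $\Psi$ is a large constant on $[0,2]$ and $\Psi(t)=4j(t-1)+4k(t-1)^2$ for $t>2$. The function $\Psi$ is non-increasing and integrable. Put $C_0=2\int_0^\infty\Psi$. The half-space with $\varepsilon=1$ gives $\hat\sigma\le C_0$.

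Split $\partial P$ into finitely many closed flat faces $\Sigma$ with negligible overlaps. Then $\Psi(|d_P|/\varepsilon)\le\sum_\Sigma\Psi(\operatorname{dist}(\cdot,\Sigma)/\varepsilon)$. For a face with normal $\nu$, write $x=y+\varepsilon t\nu$ with $y$ in its hyperplane. Its contribution is

$$\iint1_A(y+\varepsilon t\nu)\,\Psi\big(\operatorname{dist}(y+\varepsilon t\nu,\Sigma)/\varepsilon\big)\,dt\,dy .$$

The integrand is at most $\Psi(|t|)$ and vanishes for $y$ outside a bounded set. Its upper limit is at most $1_{A\cap\Sigma}(y)\Psi(|t|)$. The reverse Fatou lemma concludes the proof. ∎

## 3. Γ-convergence under (H)

### The lower bound

**Lemma 5.** *Let $Q$ be an open unit cube centred at $0$ with an axis $\nu$. If $u_\varepsilon:Q\to[-1,1]$ converge in $L^1$ to $\operatorname{sgn}(x\cdot\nu)$ and $\int_Q\rho_\varepsilon\le\gamma$, then $\liminf E^Q_\varepsilon(u_\varepsilon,\rho_\varepsilon;Q)\ge\hat\sigma(\nu,\gamma)$.*

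*Proof.* Pass to a subsequence along which the lower limit is a limit. Apply Lemma 3 with $A=B=Q$, with $A'=\theta Q$ for some $\theta<1$, and with $v_\varepsilon=b_\varepsilon$ for the half-space $\{x\cdot\nu>0\}$. For some fixed small $\delta>0$, we have $w_\varepsilon=b_\varepsilon$ outside $Q$ and within distance $\delta$ of $\partial Q$.

Let $T=Q+\mathbb R\nu$, and let $(\tilde w_\varepsilon,\tilde\rho_\varepsilon)$ be the periodic extension of $(w_\varepsilon,\rho_\varepsilon1_Q)|_T$. Then $\tilde w_\varepsilon=w_\varepsilon$ in the $\delta$-neighbourhood of $Q$. For small $\varepsilon$ we also have $\tilde w_\varepsilon=\operatorname{sgn}(x\cdot\nu)$ where $|x\cdot\nu|>\frac12-\delta$. Therefore

$$E_\varepsilon(\tilde w_\varepsilon,\tilde\rho_\varepsilon;T\setminus Q)\le8\int_{\delta/\varepsilon}^\infty(j+k^2)\longrightarrow0 .$$

The pair $(\tilde w_\varepsilon(\varepsilon\,\cdot),\varepsilon\tilde\rho_\varepsilon(\varepsilon\,\cdot))$ is a competitor for $\hat\sigma(\nu,\gamma)$, with energy $E_\varepsilon(\tilde w_\varepsilon,\tilde\rho_\varepsilon;T)$. Lemmas 2–4 give

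$$\hat\sigma(\nu,\gamma)\le\lim E^Q_\varepsilon(u_\varepsilon,\rho_\varepsilon;Q)+C_0(1-\theta^{N-1}).$$

Let $\theta\to1$. ∎

We now show that $(u_\varepsilon,\rho_\varepsilon\,dx)\to(u,\mu)$ implies

$$\liminf E^\Omega_\varepsilon(u_\varepsilon,\rho_\varepsilon;\Omega)\ge F(u,\mu). \tag{3}$$

We use the blow-up method of [FM], as in [CH]. We may assume that the energies converge to a finite limit. By Lemma 1, $u\in BV(\Omega;\{\pm1\})$, and by truncation we may assume $|u_\varepsilon|\le1$. Along a subsequence, the measures $E^\Omega_\varepsilon(u_\varepsilon,\rho_\varepsilon;\cdot)$ converge weakly\* to a measure $\alpha$. Let $e$ and $g$ be the densities of $\alpha$ and $\mu$ with respect to $\mathcal H^{N-1}\llcorner S_u$.

For $\mathcal H^{N-1}$-a.e. $x_0\in S_u$, with $\nu=\nu_u(x_0)$ and $Q$ as in Lemma 5, the following hold as $r\to0$ (see [AFP]):

$$u(x_0+ry)\to\operatorname{sgn}(y\cdot\nu)\ \text{in }L^1(Q),\qquad\frac{\alpha(x_0+r\bar Q)}{r^{N-1}}\to e(x_0),\qquad\frac{\mu(x_0+r\bar Q)}{r^{N-1}}\to g(x_0).$$

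By a diagonal argument, choose $r_n\to0$ and $\varepsilon_n$ with $\varepsilon_n/r_n\to0$ such that $v_n=u_{\varepsilon_n}(x_0+r_n\cdot)$ and $\varrho_n=r_n\rho_{\varepsilon_n}(x_0+r_n\cdot)$ satisfy

$$v_n\to\operatorname{sgn}(y\cdot\nu),\qquad\limsup\int_Q\varrho_n\le g(x_0),\qquad\limsup E^Q_{\varepsilon_n/r_n}(v_n,\varrho_n;Q)\le e(x_0).$$

Lemma 5 gives $e(x_0)\ge\hat\sigma(\nu,\gamma')$ for all $\gamma'>g(x_0)$. Hence $e(x_0)\ge\sigma(\nu,g(x_0))$. Integrating over $S_u$ proves (3).

### The upper bound

Give $\mathcal M(\Omega)$ the bounded-Lipschitz metric, which metrizes narrow convergence. Let $F''$ be the Γ-upper limit of $E^\Omega_\varepsilon(\cdot,\cdot\,;\Omega)$ in the metric space $L^1(\Omega)\times\mathcal M(\Omega)$. It is lower semicontinuous.

**Step 1: excess surfactant is free.** As in [CH], we spread the excess over a scale much larger than $\varepsilon$. Suppose $\rho_\varepsilon dx\to\mu'$ narrowly and $\mu'\le\mu$.

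Partition $\Omega$ by a grid whose mesh tends to $0$ so slowly that every non-empty cell has measure at least $\sqrt\varepsilon$. Let $r_\varepsilon$ be the density obtained by averaging, over each cell, the measure

$$(\rho_\varepsilon-\varepsilon^{-1}G^\Omega_\varepsilon u_\varepsilon)_+\,dx+\mu-\mu' .$$

These measures have bounded mass, so $\varepsilon\|r_\varepsilon\|_2^2\le C\sqrt\varepsilon$. Put $\rho'_\varepsilon=(\rho_\varepsilon\wedge\varepsilon^{-1}G^\Omega_\varepsilon u_\varepsilon)+r_\varepsilon$. Then $\rho'_\varepsilon dx\to\mu$ narrowly, and

$$F_\varepsilon(u_\varepsilon,\rho'_\varepsilon dx)^{1/2}\le E^\Omega_\varepsilon(u_\varepsilon,\rho_\varepsilon;\Omega)^{1/2}+o(1).$$

Thus $F''$ is also the Γ-upper limit of $F_\varepsilon$, and it is non-increasing in $\mu$. It remains to prove, for $u\in BV(\Omega;\{\pm1\})$ and $0\le g\in L^1(\mathcal H^{N-1}\llcorner S_u)$, that

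$$F''(u,g\,\mathcal H^{N-1}\llcorner S_u)\le\int_{S_u}\sigma(\nu_u,g)\,d\mathcal H^{N-1}. \tag{4}$$

**Step 2: polyhedral interfaces.** Let $u=2\cdot1_P-1$, with $P$ polyhedral and $\mathcal H^{N-1}(\partial P\cap\partial\Omega)=0$. Let $g$ be bounded and continuous at $\mathcal H^{N-1}$-a.e. point of $S_u$. We may assume $S_u\neq\emptyset$, since otherwise $(b_\varepsilon,0)$ gives (4) by Lemma 4.

Fix $\eta>0$. By Vitali's theorem there are finitely many open cubes $Q_i\Subset\Omega$, with disjoint closures, centres $x_i$ and axes $\nu_i$, such that:

* $u=\operatorname{sgn}((x-x_i)\cdot\nu_i)$ a.e. in $Q_i$;
* $g$ oscillates by at most $\eta$ on $\Sigma_i=Q_i\cap\partial P$;
* $\mathcal H^{N-1}(\bar\Omega\cap\partial P\setminus A')<\eta$, where $A'$ is a union of slightly smaller concentric cubes.

Let $\gamma_i=\sup_{\Sigma_i}g+\eta$. Choose $\nu_i$-profiles $(u_i,\rho_i)$ with $\langle\rho_i\rangle\le\gamma_i$ and $\mathcal E(u_i,\rho_i)\le\hat\sigma(\nu_i,\gamma_i)+\eta$. Note that $\hat\sigma(\nu_i,\gamma_i)\le\sigma(\nu_i,g)$ on $\Sigma_i$. On $A=\bigcup Q_i$ define

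$$u_\varepsilon=u_i\Big(\frac{x-x_i}\varepsilon\Big),\qquad\rho_\varepsilon=\frac1\varepsilon\rho_i\Big(\frac{x-x_i}\varepsilon\Big)\qquad\text{in }Q_i,$$

and put $\rho_\varepsilon=0$ elsewhere. Then $u_\varepsilon\to u$ in $L^1(A)$. By periodicity, $\rho_\varepsilon dx\to\sum_i\langle\rho_i\rangle\mathcal H^{N-1}\llcorner\Sigma_i$ narrowly. Periodicity also gives

$$\limsup E^A_\varepsilon(u_\varepsilon,\rho_\varepsilon;A)\le\sum_i\mathcal H^{N-1}(\Sigma_i)\,\mathcal E(u_i,\rho_i),$$

since Lemma 2 removes the interactions between different cubes.

Glue $u_\varepsilon$ to $b_\varepsilon$ by Lemma 3, with $B=\Omega$. Lemma 4 and Step 1 give

$$F''\big(u,(g+2\eta)\mathcal H^{N-1}\llcorner S_u\big)\le\int_{S_u}\sigma(\nu_u,g)\,d\mathcal H^{N-1}+\eta\,\mathcal H^{N-1}(S_u)+C_0\eta .$$

Letting $\eta\to0$ and using lower semicontinuity proves (4) in this case.

**Step 3: convexity and continuity of $\sigma$.** Put $\bar\sigma(p,\gamma)=|p|\,\sigma(p/|p|,\gamma/|p|)$ and $\bar\sigma(0,\gamma)=0$. We claim that, with $p=p_1+p_2$,

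$$\bar\sigma(p,\gamma_1+\gamma_2)\le\bar\sigma(p_1,\gamma_1)+\bar\sigma(p_2,\gamma_2). \tag{5}$$

If one $p_i$ vanishes, or if they point in opposite directions, then after relabelling $p=tp_1$ with $t\in[0,1]$. In that case (5) follows from monotonicity in $\gamma$.

Otherwise, take a two-dimensional plane containing $p_1,p_2$, and let $R$ be its rotation by $\pi/2$. Consider the infinite broken line through $0$ whose edges are alternately $Rp_1/n$ and $Rp_2/n$. Its product with the orthogonal complement of the plane is an interface with normals $p_i/|p_i|$. Put the surfactant density $\gamma_i/|p_i|$ on the corresponding faces.

Since $\sigma$ does not depend on $\Omega$, we may take $\Omega$ to be the unit ball. As $n\to\infty$, these configurations converge to the flat interface $p^\perp$ with density $(\gamma_1+\gamma_2)/|p|$. Their energies $F$, divided by $\mathcal H^{N-1}(p^\perp\cap\Omega)$, converge to the right side of (5) divided by $|p|$. Step 2, the lower semicontinuity of $F''$, and the inequality $F\le F''$ from (3) now give (5).

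So $\bar\sigma$ is convex. By (5) and $\bar\sigma(p,0)\le C_0|p|$, it is $C_0$-Lipschitz in $p$. The function $\sigma(\nu,\cdot)$ is convex, and right-continuous by definition, so it is continuous. Hence $\sigma$ is jointly continuous.

**Step 4: general interfaces.** For $u\in BV(\Omega;\{\pm1\})$ there are functions $u_n$ as in Step 2 with $u_n\to u$ in $L^1$ and $|Du_n|(\Omega)\to|Du|(\Omega)$. This is the standard polyhedral approximation; see [AB2, §5]. By Reshetnyak's theorem [AFP, Theorem 2.39],

$$\int_{S_{u_n}}\phi(x,\nu_{u_n})\,d\mathcal H^{N-1}\to\int_{S_u}\phi(x,\nu_u)\,d\mathcal H^{N-1}$$

for every bounded continuous $\phi$. For $0\le g\in C(\bar\Omega)$, both the measures $g\,\mathcal H^{N-1}\llcorner S_{u_n}$ and the right sides of (4) therefore converge. This proves (4) for such $g$.

A general $g$ is an $L^1$ and a.e. limit of continuous non-negative functions. Since $\sigma$ is bounded and continuous, (4) passes to the limit.

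Thus (H) implies that $F_\varepsilon$ Γ-converges to $F$, and $F(u,\mu)\le C_0\mathcal H^{N-1}(S_u)$ on $BV(\Omega;\{\pm1\})$. This is the implication 1⇒2 of Theorem 1. The implication 2⇒3 is immediate, and 3⇒1 is proved in Section 5.

## 4. Proof of Theorem 2

**Part (a).** Continuity and convexity were proved in Step 3. For $\gamma'<\gamma$ we have $\sigma(\nu,\gamma)\le\hat\sigma(\nu,\gamma)\le\sigma(\nu,\gamma')$. Hence $\sigma=\hat\sigma$ for $\gamma>0$. By (1),

$$\inf_u\langle W(u)+Iu+H_\lambda(Gu)\rangle=\inf_{u,\rho}\{\mathcal E(u,\rho)+2\lambda\langle\rho\rangle\}=\inf_{\gamma\ge0}\{\sigma(\nu,\gamma)+2\lambda\gamma\}.$$

The formula in (a) is then convex duality for the continuous, convex, non-increasing function $\sigma(\nu,\cdot)$.

For (b) and (c) we bound $\sigma-\sigma_{AB}$ from both sides. We use one elementary identity. If $v$ is bounded, $Y$-periodic, and equal to constants $v^\pm$ for $\pm x\cdot\nu$ large, then

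$$\langle\Delta_hv\rangle=(v^+-v^-)\,h\cdot\nu. \tag{6}$$

Indeed, this holds for a step function of $x\cdot\nu$, and $\langle\cdot\rangle$ is translation invariant on integrable periodic functions.

### An upper bound

Let $G_0(x\cdot\nu)$ be $G$ applied to $\operatorname{sgn}(x\cdot\nu)$. Then $G_0(t)\le2k(|t|)$ and $\int_{\mathbb R}G_0=\gamma_*(\nu)$.

**Lemma 6.** *If $\lambda\ge0$ and $\int_{\mathbb R}(G_0-\lambda)_+\le\gamma$, then*

$$\sigma(\nu,\gamma)\le\sigma^{1D}(\nu,\gamma)\le\sigma_{AB}(\nu)+\int_{\mathbb R}(G_0\wedge\lambda)^2. \tag{7}$$

*Proof.* We use the increasing rearrangement of [AB1]. Given a profile $u$ and $s\in(-1,1)$, let $a(s)=\langle1_{\{x\cdot\nu>0\}}-1_{\{u>s\}}\rangle$. This function is finite, non-decreasing and right-continuous. Put

$$U(x)=\frac12\int_{-1}^1\operatorname{sgn}(x\cdot\nu-a(s))\,ds .$$

Then $\{U>s\}=\{x\cdot\nu>a(s)\}$ up to null sets. So $u$ and $U$ have the same distribution on $(-1,1)$, and $\langle W(U)\rangle=\langle W(u)\rangle$.

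For $s<t$, (6) gives

$$\big\langle1_{\{u\le s\}}1_{\{u(\cdot+h)>t\}}\big\rangle\ge\Big(\big\langle1_{\{u(\cdot+h)>t\}}-1_{\{u>s\}}\big\rangle\Big)_+=\big(h\cdot\nu-a(t)+a(s)\big)_+,$$

with equality when $u$ is replaced by $U$. Integrating over $-1<s<t<1$ yields $\langle(\Delta_hU)_+^2\rangle\le\langle(\Delta_hu)_+^2\rangle$. Using this for $h$ and $-h$ gives $\langle IU\rangle\le\langle Iu\rangle$.

Now take $\rho=\frac12\int_{-1}^1\big(G_0(x\cdot\nu-a(s))-\lambda\big)_+ds$. Then $\langle\rho\rangle\le\gamma$, and

$$(GU-\rho)_+\le\frac12\int_{-1}^1(G_0\wedge\lambda)(x\cdot\nu-a(s))\,ds .$$

By Jensen's inequality, $\mathcal E(U,\rho)\le\langle W(u)+Iu\rangle+\int(G_0\wedge\lambda)^2$. Take the infimum over $u$. ∎

### A lower bound

The inequality $\langle Gu\rangle\ge\gamma_*$ is not enough for a lower bound, since $Gu-\rho$ could be spread thinly at almost no $L^2$ cost. The next lemma finds the required mass of $Gu$ in a region of controlled volume. Put

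$$m_\nu(L)=\int_{|h|\le L}K(h)\,|h\cdot\nu|\,dh .$$

**Lemma 7.** *Let $\theta\in(0,1)$, and let $(u,\rho)$ be a $\nu$-profile with $\mathcal E(u,\rho)\le M$. Let $z^*$ be the decreasing rearrangement on $(0,\infty)$ of $z=(Gu-\rho)_+$ with respect to the measure $\langle\cdot\rangle$. Then*

$$2\theta\,m_\nu(L)\le\langle\rho\rangle+\int_0^{CL}z^*(t)\,dt\qquad\text{for all }L\ge1,$$

*where $C$ depends only on $\theta,M,W,S,c_S$.*

*Proof.* Let $\delta=1-\theta$. Choose an even mollifier $\zeta\ge0$, supported in a ball of radius $C_NL/\delta$, such that $v=\zeta*u$ has Lipschitz constant at most $\delta/(2L)$. Put

$$A=\{|v|<1-\delta/2\},\qquad Z=\{|u|<1-\delta/4\},\qquad\chi=\operatorname{sgn}u .$$

The potential term gives $\langle1_Z\rangle\le C$. Lemma 1(b) gives $\langle|\zeta*\chi-\chi|\rangle\le CL$. Moreover,

$$1-|v|\le|v-\chi|\le\delta/4+\zeta*1_Z+|\zeta*\chi-\chi| .$$

By Chebyshev's inequality, $\langle1_A\rangle\le CL$.

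Let $\bar v$ be $v$ truncated at $\pm\theta$. If $x\notin A$ and $|h|\le L$, the Lipschitz bound gives $\Delta_h\bar v(x)=0$. Put $p=\zeta*1_A$. By (6), for $|h|\le L$,

$$2\theta|h\cdot\nu|\le\langle|\Delta_h\bar v|\rangle\le\langle1_A|\Delta_hv|\rangle\le\langle p\,|\Delta_hu|\rangle .$$

Integrate against $K$ to get $2\theta m_\nu(L)\le\langle p\,Gu\rangle\le\langle\rho\rangle+\langle pz\rangle$. Since $0\le p\le1$ and $\langle p\rangle\le CL$, we have $\langle pz\rangle\le\int_0^{CL}z^*$. ∎

Apply the lemma with $M=C_0+1$ to almost optimal profiles for $\hat\sigma(\nu,\gamma')$. We have $\mathcal E(u,\rho)\ge\sigma_{AB}(\nu)+\langle z^2\rangle$ and $\int_0^{CL}z^*\le(CL\langle z^2\rangle)^{1/2}$. Letting $\gamma'\downarrow\gamma$ gives

$$\sigma(\nu,\gamma)\ge\sigma_{AB}(\nu)+\frac{\big(2\theta\,m_\nu(L)-\gamma\big)_+^2}{C_\theta L}\qquad(L\ge1,\ 0<\theta<1). \tag{8}$$

**Part (b).** Clearly $\sigma\ge\sigma_{AB}$. If $\gamma\ge\gamma_*(\nu)$, then (7) with $\lambda=0$ gives equality. If $\gamma<\gamma_*(\nu)$, then (8) with $\theta$ near $1$ and $L$ large gives strict inequality.

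By (H), $\int(G_0-\lambda)_+<\infty$ for every $\lambda>0$, and $\int(G_0\wedge\lambda)^2\to0$ as $\lambda\to0$. So (7) gives $\sigma(\nu,\gamma)\to\sigma_{AB}(\nu)$ as $\gamma\to\infty$.

A convex non-increasing function that takes the same value at two points is constant from the first point on. Hence $\sigma(\nu,\cdot)$ is strictly decreasing on $[0,\gamma_*(\nu))$.

**Part (c).** Here $G_0(t)=c|t|^{-s}$. Thus $\int(G_0-\lambda)_+=c_1\lambda^{1-1/s}$ and $\int(G_0\wedge\lambda)^2=c_2\lambda^{2-1/s}$, and (7) gives the upper bound. Also $m_\nu(L)=c_3L^{1-s}$. The lower bound is (8) with $\theta=\frac12$ and $L$ chosen so that $m_\nu(L)=2\gamma$. ∎

## 5. Necessity of (H)

Assume statement 3 of Theorem 1, with $J,K$ arbitrary. The kernels $J_n=(J\wedge n)1_{\{|h|\le n\}}$ and $K_n=(K\wedge n)1_{\{|h|\le n\}}$ satisfy (H). For large $n$ we have $J_n\ge c_S$ on $S$. Their surface tensions $\sigma_n$ are non-decreasing in $n$.

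Since $E_\varepsilon^\Omega$ is monotone in the kernels, (3) shows that $\int_{\partial B}\sigma_n(\nu_u,g)\,d\mathcal H^{N-1}$ is bounded in $n$. Here $g$ is the density of $\mu$ on $\partial B$. By monotone convergence, $\sup_n\sigma_n(\nu_u,g)<\infty$ a.e. on $\partial B$. Hence there are a basis $\nu_1,\dots,\nu_N$ of unit vectors and $\gamma,M<\infty$ such that $\hat\sigma_n(\nu_i,\gamma)<M$ for all $i$ and all large $n$.

Fix $\nu=\nu_i$. Take a $\nu$-profile $(u,\rho)$ with $\langle\rho\rangle\le\gamma$ whose energy for $J_n,K_n$ is at most $M$. The constants below do not depend on $n$.

**The condition on $J$.** Let $\bar u$ be $u$ truncated at $\pm\frac12$, and let $Z=\{|u|<\frac12\}$, so that $\langle1_Z\rangle\le C$. If $x$ and $x+h$ both lie outside $Z$, then $|\Delta_h\bar u(x)|\le|\Delta_hu(x)|^2$. By (6) and the Cauchy–Schwarz inequality,

$$|h\cdot\nu|\le\langle|\Delta_h\bar u|\rangle\le\langle|\Delta_hu|^2\rangle+\big(2\langle1_Z\rangle\langle|\Delta_hu|^2\rangle\big)^{1/2}.$$

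So $\langle|\Delta_hu|^2\rangle\ge c\,(|h\cdot\nu|\wedge|h\cdot\nu|^2)$. Integrate against $J_n$, let $n\to\infty$, and sum over $i$. This gives $\int J\,(|h|\wedge|h|^2)<\infty$.

**The condition on $K$.** Lemma 7 with $\theta=\frac12$ gives

$$\frac1L\int_{|h|\le L}K_n(h)\,|h\cdot\nu|\,dh\le\frac\gamma L+\frac1L\int_0^{CL}z^*,\qquad\|z^*\|_2^2\le M .$$

By Hardy's inequality, $\phi\mapsto t^{-1}\int_0^t\phi$ is bounded on $L^2(0,\infty)$. So the left side is bounded in $L^2(1,\infty)$ as a function of $L$.

Let $n\to\infty$ and sum over $i$. We find that $m(L)=\int_{|h|\le L}|h|K$ satisfies $m(L)/L\in L^2(1,\infty)$. In particular $m(1)<\infty$. By Fubini's theorem,

$$k(t)\le\int_t^\infty\frac{m(L)}{L^2}\,dL\qquad(t\ge1).$$

The adjoint of the Hardy operator is also bounded on $L^2$, so $k\in L^2(1,\infty)$. The Cauchy–Schwarz inequality gives $k(1)<\infty$. Finally, $\int_0^1k=m(1)+k(1)<\infty$. This proves (H) and completes the proof of Theorem 1. ∎

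*Remark.* Theorem 1 also holds for $N=1$, with the same proof. Every interface is then polyhedral, so Steps 3 and 4 are not needed.

## 6. Proof of Theorem 3

By rotation invariance we take $\nu=e_2$. Let $\kappa$ be the uniform probability measure on the unit circle, and write $G_\kappa u=\int|\Delta_hu|\,d\kappa(h)$. We compare the flat interface with the corrugated one

$$v(x)=\operatorname{sgn}(x_2-f(x_1)),\qquad f(y)=\frac{\sin2\pi y}{2\pi}.$$

Put $G_f=G_\kappa v$ and $G_0=G_\kappa(\operatorname{sgn}x_2)$. The next lemma shows that, for the kernel $\kappa$, the corrugation leaves the quadratic interaction unchanged and strictly lowers the surfactant term.

**Lemma 8.** *We have $\langle|\Delta_hv|\rangle=2|h_2|$ for $|h|=1$. Moreover $G_f\le1$ a.e., $\langle G_f\rangle=\langle G_0\rangle=4/\pi$, and*

$$\langle H_\lambda(G_f)\rangle<\langle H_\lambda(G_0)\rangle\qquad\text{for every }\lambda\in(0,1].$$

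*Proof.* Let $D_h(y)=h_2+f(y)-f(y+h_1)$. Then $\langle|\Delta_hv|\rangle=2\int_0^1|D_h|\,dy$ and $\int_0^1D_h\,dy=h_2$. The function $f$ is $1$-periodic and $1$-Lipschitz, so for $|h|=1$

$$|f(y+h_1)-f(y)|\le1-|h_1|\le|h_2| .$$

Thus $D_h\ge0$ if $h_2\ge0$, and $D_h\le0$ if $h_2\le0$. This gives $\langle|\Delta_hv|\rangle=2|h_2|$, and hence $\langle G_f\rangle=\langle G_0\rangle=4/\pi$. For a.e. $y$ and $t>0$,

$$G_f(y,f(y)\mp t)=2\kappa\{h:\pm D_h(y)>t\}\le1 .$$

For $s\in(0,1)$, let $A_s$ be the arc centred at $e_2$ with $\kappa(A_s)=s/2$. It lies in the upper half circle. We have

$$G_f(y,f(y)-t)\wedge s\ \ge\ 2\kappa\big(A_s\cap\{h:D_h(y)>t\}\big). \tag{9}$$

The integral of the right side over $t>0$ and $y\in(0,1)$ is $2\int_{A_s}h_2\,d\kappa$. When $f$ is replaced by $0$, this integral is the same and (9) is an equality, because the two arcs are nested. The same argument applies above the graph, with $-A_s$. Therefore $\langle G_f\wedge s\rangle\ge\langle G_0\wedge s\rangle$.

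We show that this inequality is strict for $s\ne\frac13$. The endpoints $h^\pm$ of $A_s$ have first coordinates $\pm a$, where $a=\sin(\pi s/2)\in(0,1)\setminus\{\frac12\}$. Hence

$$D_{h^-}(y)-D_{h^+}(y)=\pi^{-1}\cos(2\pi y)\sin(2\pi a)\ne0\qquad\text{for a.e. }y .$$

Let $t$ lie strictly between the non-negative numbers $D_{h^\pm}(y)$. Then $\{h:D_h(y)>t\}$ contains a neighbourhood of one endpoint and misses a neighbourhood of the other. Its intersection with $A_s$ thus has smaller measure than either set, and (9) is strict.

Since $\langle G_f\rangle=\langle G_0\rangle$, it follows that $\langle(G_f-s)_+\rangle<\langle(G_0-s)_+\rangle$ for a.e. $s\in(0,1)$. Integrate over $s\in(0,\lambda)$ and use (1). ∎

For $n\ge2$, let $\kappa_n$ be a smooth radial probability density supported in $\{||h|-1|<n^{-2}\}$. We take

$$J=K=\kappa_n/n,\qquad W(u)=n^3(1-u^2)^2,$$

and show that Theorem 3 holds for all large $n$. Denote the surface tensions by $\sigma_n=\hat\sigma_n$ and $\sigma_n^{1D}$. Let $I_n,G_n$ be the operators $I,G$ with kernel $\kappa_n$. The cell energy is

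$$\mathcal E_n(u,r/n)=n^3\langle(1-u^2)^2\rangle+n^{-1}\langle I_nu\rangle+n^{-2}\langle(G_nu-r)_+^2\rangle, \tag{10}$$

and the saturation density satisfies $n\gamma_*\to4/\pi$.

Suppose that the conclusion fails for infinitely many $n$. Along a subsequence there are then $g_n\to g\in[0,4\theta/\pi]$ with

$$s_n:=\sigma_n(e_2,g_n/n)=\sigma^{1D}_n(e_2,g_n/n).$$

Since $g<\langle G_f\rangle$ and $G_f\le1$, we can choose $\lambda\in(0,1]$ with $\langle(G_f-\lambda)_+\rangle=g$.

**The corrugated competitor.** Use $v$ and $r_n=\min\{1,g_n/g\}\,(G_f-\lambda)_+$, with $r_n=0$ if $g=0$.

The function $h\mapsto\langle|\Delta_hv|^2\rangle=4\int_0^1|D_h|\,dy$ is Lipschitz and equals $4|h_2|$ on the unit circle. So $\langle I_nv\rangle=8/\pi+O(n^{-2})$. The map $h\mapsto|\Delta_hv|$ is continuous into $L^2$ of the period strip, so $G_nv\to G_f$ there. By (10) and (1),

$$\limsup_n\,n^2\Big(s_n-\frac8{\pi n}\Big)\le\langle(G_f\wedge\lambda)^2\rangle=\langle H_\lambda(G_f)\rangle-2\lambda g. \tag{11}$$

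**One-dimensional competitors.** Take profiles $(u_n,r'_n/n)$ with $u_n=u_n(x_2)$, $\langle r'_n\rangle\le g_n$, and energy at most $s_n+n^{-3}$. Put $\chi_n=\operatorname{sgn}u_n$. By (10), (11) and $|u_n-\chi_n|\le1-u_n^2$,

$$\|u_n-\chi_n\|_{L^2(\mathbb R)}=O(n^{-2}),\qquad\langle I_nu_n\rangle\le8/\pi+O(n^{-1}).$$

The seminorm $\langle I_n\,\cdot\,\rangle^{1/2}$ is at most $2\|\cdot\|_2$. Hence $\langle I_nu_n\rangle=\langle I_n\chi_n\rangle+O(n^{-2})$.

By (6), for $b>0$,

$$\int_{\mathbb R}|\chi_n(t+b)-\chi_n(t)|^2dt=4b+8\,\big|\{t:\chi_n(t)=1,\ \chi_n(t+b)=-1\}\big| .$$

Under $\kappa_n$, the law of $|h_2|$ has density bounded below on $(0,\frac12)$ by a positive constant independent of $n$. Therefore

$$\langle I_nu_n\rangle\ge\frac8\pi+cX_n-O(n^{-2}),\qquad X_n=\iint_{0<t'-t<1/2}(1+\chi_n(t))(1-\chi_n(t'))\,dt\,dt' . \tag{12}$$

In particular $X_n\to0$.

By the intermediate value theorem, we may translate so that $\int_{-1}^1\chi_n=0$. Let $\chi$ be a weak\* limit point of $\chi_n$ in $L^\infty(\mathbb R)$. Tensor products preserve weak\* convergence, so $(1+\chi(t))(1-\chi(t'))=0$ for a.e. pair with $0<t'-t<\frac12$.

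Thus, for a.e. $t$ with $\chi(t)>-1$, we have $\chi=1$ a.e. on $(t,t+\frac12)$, and by iteration a.e. on $(t,\infty)$. So $\chi$ is a translate of $\operatorname{sgn}$ or one of the constants $\pm1$. The normalization forces $\chi=\operatorname{sgn}$.

Since $|\chi_n|=|\chi|=1$, the convergence is strong in $L^2_{\rm loc}$. It follows that $u_n\to\operatorname{sgn}$ and $G_nu_n\to G_0$ in $L^1_{\rm loc}$. By (1),

$$\langle(G_nu_n-r'_n)_+^2\rangle\ge\langle H_\lambda(G_nu_n)\rangle-2\lambda g_n .$$

Combining this with (10), (12) and Fatou's lemma gives

$$\liminf_n\,n^2\Big(s_n-\frac8{\pi n}\Big)\ge\langle H_\lambda(G_0)\rangle-2\lambda g .$$

By Lemma 8, this contradicts (11). ∎
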